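# Classification of Star Products on Singular Symplectic Quotients

Claude

*Autonomous unpublished manuscript*

## Introduction

Quantizing a classical system involves choices, and a quantization scheme is understood only once we know how many different results these choices produce. Gauge symmetry adds a further choice, since the symmetry can be removed before or after quantization. For smooth reduced phase spaces both ambiguities are under control. In this paper we settle them for a large class of singular reduced spaces.

**Deformation Quantization.** Differential star products on a symplectic manifold $(M,\omega)$ are classified up to equivalence by their characteristic class in $\frac{[\omega]}{\nu}+H^2(M)[[\nu]]$, see [NT95, Del95, BCG97, GR99]. Now let a compact connected Lie group $K$ act on $M$ with momentum map $J$. Invariant star products with a quantum momentum map are classified in the same way by $H^2_K(M)$, see [RW16]. If $K$ acts freely on $Z=J^{-1}(0)$, they can be reduced to $M_0=Z/K$ [BHW00], and reduction acts on characteristic classes by the Kirwan map [Rei17].

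**Singular Reduction.** If the action on $Z$ is not free, then $M_0$ is a stratified space [SL91], in general not an orbifold. It still has a Fréchet Poisson algebra of smooth functions
$$C^\infty(M_0)=C^\infty(M)^K/\mathcal I_Z^K ,$$
where $\mathcal I_Z$ is the vanishing ideal of $Z$. In the language of [Dip23] this is the reduction of the constraint algebra
$$\big(C^\infty(M),\ C^\infty(M)^K+\mathcal I_Z,\ \mathcal I_Z\big).\tag{1}$$
If $J$ is a complete intersection generating $\mathcal I_Z$, quantum reduction produces continuous star products on $M_0$, see [BHP07].

**Quantization vs. Reduction.** The thesis [Dip23] asks for the existence and equivalence of star products compatible with reduction, and names singular reduction as an open direction. In the singular case existence is only half of the problem. A deformation of $C^\infty(M_0)$ may deform the singularities themselves, and there is no evident reason why it should come from $M$. We therefore ask for *all* star products on $M_0$.

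We answer this when the local models of $M_0$ are *terminal*, a codimension condition stated in Definition 1.1. It holds for all 3-large modules in the sense of [Sch95], which is the generic situation [HSS20]. The free orbits then form a dense symplectic manifold $(M_0^{\rm reg},\omega_0)$.

**Main Theorem (Classification).** *Let $M$ be a terminal Hamiltonian $K$-manifold such that $H^2_K(M)\to H^2_K(Z)$ is surjective.*

i.) *Every continuous star product on $M_0$ restricts to a differential star product on $M_0^{\rm reg}$, and restriction is a bijection on equivalence classes. Thus star products on $M_0$ are classified by*
$$\tfrac{[\omega_0]}{\nu}+H^2(M_0^{\rm reg})[[\nu]],\qquad\text{where}\quad H^2(M_0^{\rm reg})\simeq H^2_K(Z).$$

ii.) *Every continuous star product on $M_0$ is equivalent to the reduction of an equivariant star product on $M$, and hence of a deformation of the constraint algebra (1).*

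iii.) *Two equivariant star products on $M$ have equivalent reductions if and only if their equivariant characteristic classes agree on $Z$.*

The surjectivity assumption holds for compact $M$ by [Kir84], and for unitary modules. If $Z$ is compact, it holds after replacing $M$ by an invariant neighbourhood of $Z$. Terminality cannot be dropped, see Example 3.9.

As an application, the singular moduli space of flat $\mathrm{SU}(2)$-connections on a closed surface of genus at least three has exactly one star product, up to equivalence and a change of the formal parameter.

**Poisson Deformations.** The first order at which two star products differ is an infinitesimal deformation of $C^\infty(M_0)$ in which both product and bracket move. Our second result is a Hartogs theorem for these (see Theorem 2.6).

**Main Theorem (Extension).** *Let $M$ be terminal. A continuous infinitesimal Poisson deformation of $C^\infty(M_0)$ which is trivial over $M_0^{\rm reg}$ is trivial.*

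### Structure of the Paper

- Section 1 compares the local models of $M_0$ with their complexifications.
- Section 2 constructs a de Rham complex with smooth coefficients on the complexification and proves the extension theorem.
- Section 3 deduces the classification and treats examples.

### Bibliographical Notes

Existence of star products on singular quotients is studied in [BHP07, HS13]. The regular case of our classification is contained in [Rei17]. We are not aware of an earlier classification for smooth functions on quotients which are not orbifolds.

In algebraic geometry, Poisson deformations of symplectic singularities are described in [GK04, Nam08], and quantizations of conical ones in [Los22]. We borrow from [Nam08] the idea of encoding a Poisson deformation by a de Rham class on the regular locus. The contribution here is the passage from polynomials to smooth functions, the extension and gluing across the real strata, and the resulting global classification.

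### Notation and Conventions

- Functions, forms and cohomology have complex coefficients.
- The formal parameter is $\nu=\mathrm i\lambda$, so that $[f,g]_\star=\nu\{f,g\}+\cdots$.
- Signs follow [RW16]. Closed equivariant two-forms are written $\beta-\mu$, with $\mathrm d\beta=0$ and $\iota_{\xi_M}\beta=\mathrm d\mu(\xi)$.
- The algebra $C^\infty(M_0)$ consists of the global sections of a fine sheaf $\mathscr C^\infty$ on $M_0$. For open $O\subseteq M_0$ we write $O^{\rm reg}=O\cap M_0^{\rm reg}$.

## 1 Local Models

Let $L$ be a compact Lie group, not necessarily connected, and let $G=L_{\mathbb C}$. For a unitary $L$-module $V$ with quadratic momentum map $J_V$ put $Z_V=J_V^{-1}(0)$ and $V_0=Z_V/L$.

By [SL91], every point $[z]\in M_0$ has a neighbourhood isomorphic to a ball around the vertex of such a cone $V_0$, including smooth functions and brackets. Here $L=K_z$, and $V$ is the symplectic slice at $z$. Over this neighbourhood $Z$ is identified with an open subset of $K\times_LZ_V$.

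### 1.1 Terminal Modules

The polynomial functions on the real vector space $V$ form the algebra $P=\mathbb C[V\oplus V^*]$. The components of $J_V$ define a subscheme $N\subseteq V\oplus V^*$, and we set
$$A=\mathbb C[N]^G,\qquad X=\operatorname{Spec}A .$$
The Poisson algebra $A=\bigoplus_mA_m$ is graded by polynomial degree.

Let $U\subseteq X$ be the open set of closed orbits with trivial stabilizer. It is smooth, and the bracket is symplectic on it. Similarly, let $V_{\rm pr}\subseteq V$ consist of the points with closed $G$-orbit and trivial stabilizer. Let $V_{(r)}$ be the set of points whose stabilizer has dimension $r$. All codimensions below are complex.

**Definition 1.1 (Terminal module).**

i.) The module $V$ is *$k$-large* if $\operatorname{codim}(V\setminus V_{\rm pr})\ge k$ and $\operatorname{codim}V_{(r)}\geq k+r$ for all $r\ge1$.

ii.) It is *terminal* if it is 2-large and $\operatorname{codim}_X(X\setminus U)\ge4$.

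iii.) A Hamiltonian $K$-manifold is *terminal* if its symplectic slices at all points of $Z$ are terminal.

Part i.) is the definition of [Sch95], with principal stabilizers required to be trivial rather than finite. If $V$ is 2-large, then $N$ is a normal irreducible complete intersection, and $J_V$ generates the vanishing ideal of $Z_V$ in $C^\infty(V)$, see [HS13, Sections 2 and 4].

**Lemma 1.2.** *Let $V$ be $k$-large with $k\ge2$.*

i.) *The open subset $U'=T^*(V_{\rm pr}/G)$ of $U$ has complement of codimension at least $k$ in $X$.*

ii.) *If $k\geq3$, then $V$ is terminal.*

iii.) *If $V$ is terminal, then $H^0(U,\mathcal O)=A$ and $H^1(U,\mathcal O)=0$.*

*Proof.* Let $\mathfrak a\subseteq\mathbb C[V]^G$ be the ideal of invariants vanishing on $V\setminus V_{\rm pr}$. Its zero set in $X$ is $X\setminus U'$.

The fibre of $N\to V$ over $v\in V_{(r)}$ has dimension $\dim V-\dim G+r$. Hence the zero set of $\mathfrak a$ in $N$ has codimension at least $k$. Since $N$ is Cohen–Macaulay, the local cohomology $H^i_{\mathfrak a}(\mathbb C[N])$ vanishes for $i<k$. The same holds for the direct summand $A$, which gives i.).

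The orbit type strata of $X$ are symplectic and hence of even dimension. Thus i.) implies ii.).

For iii.), note that $X$ is normal, smooth in codimension three, and symplectic on its smooth locus. By Flenner's extension theorem it has symplectic singularities. These are rational and thus Cohen–Macaulay, see [Bea00] and [HSS20, Section 2]. So the local cohomology of $A$ along $X\setminus U$ vanishes in degrees below four. ∎

**Example 1.3.** The following modules are terminal, and remain so after adding trivial summands.

i.) Any faithful module of a finite group containing no complex reflections.

ii.) The $\mathrm U(1)$-module with weight $1$ of multiplicity $a\ge2$ and weight $-1$ of multiplicity $b\geq2$. The sets $V\setminus V_{\rm pr}$, $V_{(1)}$ and $X\setminus U$ have codimensions $\min(a,b)$, $a+b$ and $2(a+b-1)$.

iii.) The $\mathrm{SO}(3)$-module $(\mathbb C^3)^n=\mathfrak{sl}_2^{\,n}$ for $n\ge3$. Here $V\setminus V_{\rm pr}$ consists of the tuples lying in a Borel subalgebra and has codimension $n-1$. The set $V_{(1)}$ of non-zero collinear tuples has codimension $2n-2$, while $V_{(2)}=\emptyset$ and $V_{(3)}=\{0\}$. The set $X\setminus U$ has dimension $2n$, and $\dim X=6n-6$.

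### 1.2 The Real Locus

From now on $V$ and $M$ are terminal. Real homogeneous generators $x_1,\dots,x_n$ of $A$ give a closed embedding
$$x\colon V_0\to X(\mathbb R)\subseteq\mathbb R^n .$$
By the Kempf–Ness theorem, $V_0\to V/\!/G$ is a homeomorphism which identifies $V_0^{\rm reg}=V_0\cap U$ with $V_{\rm pr}/G$. In particular, $V_0^{\rm reg}$ is dense in $V_0$. It is an open subset of the manifold $U(\mathbb R)$, since the two have the same dimension.

**Proposition 1.4 (Cohomology of the regular stratum).** *For $i\le2$ the restriction maps*
$$H^i(U)\to H^i(V_0^{\rm reg}),\qquad H^i_L(Z_V)\to H^i(V_0^{\rm reg}),\qquad H^i_K(Z)\to H^i(M_0^{\rm reg})$$
*are bijective. In particular, $V_0^{\rm reg}$ is connected and $H^1(V_0^{\rm reg})=0$.*

*Proof.* Removing a subvariety of codimension at least two from a smooth variety does not change its ordinary or equivariant cohomology in degrees $\le2$. Hence $H^i(U)=H^i(U')$. The inclusion $V_0^{\rm reg}\subseteq U'$ is a section of the vector bundle $U'\to V_{\rm pr}/G$. This gives the first statement.

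Likewise, since $G/L$ is contractible,
$$H^i_L(Z_V)=H^i_L(V)=H^i_L(V_{\rm pr})=H^i(V_{\rm pr}/G).$$
This is the second statement. The last sentence follows because $H^1_L(\mathrm{pt})=0$.

Finally, map the Borel constructions of $Z$ and of its free part to $M_0$. By the second statement and the cone structure of the local models, restriction induces an isomorphism of their higher direct images in degrees $\le 2$. The Leray spectral sequences give the third statement. ∎

Let $\mathscr G$ be the algebra of germs of smooth functions at the vertex of $V_0$. Let $E$ be the Euler vector field, which acts on $A_m$ by $m$.

**Proposition 1.5 (Smooth vs. polynomial functions).**

i.) *The algebra $\mathscr G$ is flat over $A$.*

ii.) *For every $m\in\mathbb Z$ the operator $E-m$ is bijective on $\mathscr G/A_m$.*

*Proof.* The algebra $\mathscr E$ of smooth germs at $0\in V$ is flat over $P$, see [Mal66, Chapter VI]. Moreover, for every finite-dimensional $L$-module $W$ we have
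$$(\mathscr E\otimes W)^L=\mathscr E^L\cdot(P\otimes W)^L,$$
see [Poe76]. If $Q\subseteq P^r$ is an $L$-stable submodule, choose a finite-dimensional $L$-stable subspace $W$ generating it. Averaging over $L$ then gives
$$(\mathscr E\cdot Q)^L=\mathscr E^L\cdot Q^L .$$

Apply this to the module $Q$ of polynomial relations among finitely many elements of $P^L$. We find that all their relations over $\mathscr E^L$ are generated by relations over $P^L$. Hence $\mathscr E^L$ is flat over $P^L$. Applying it to the ideal generated by $J_V$ gives $\mathscr G=\mathscr E^L\otimes_{P^L}A$, which proves i.).

For ii.) write $g\in\mathscr E^L$ as $\sum_{j\le m}g_j+r$, where the $g_j$ are the homogeneous Taylor terms. The invariant germ
$$u(v)=\sum_{j<m}\frac{g_j(v)}{j-m}+\int_0^1t^{-m-1}r(tv)\,\mathrm dt$$
is smooth and satisfies $(E-m)u=g-g_m$. This gives surjectivity.

Suppose now that $(E-m)g=a\in A_m$ on $Z_V$. Along each ray in $Z_V$ we have $g(tv)=t^m(a(v)\log t+b(v))$ for $t>0$. Smoothness at $t=0$ forces $a(v)=0$ and $b(v)=g_m(v)$, with $g_m=0$ if $m<0$. Thus $g$ restricts to an element of $A_m$. ∎

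## 2 Poisson Deformations

### 2.1 A De Rham Complex

Choose finitely many homogeneous $f_i\in A$ such that the affine open sets $\{f_i\ne0\}$ cover $U$. For a product $f$ of some of the $f_i$ put
$$W_f^p=\mathscr G_f\otimes_{A_f}\Omega^p(A_f),$$
where the subscript denotes localization.

An element of $W^p_f$ defines a smooth form on $\{f\ne0\}\subseteq V_0^{\rm reg}$ near the vertex. It is determined by this form, because $\Omega^p(A_f)$ is projective and $V_0^{\rm reg}$ is open in $U(\mathbb R)$.

Every germ in $\mathscr G$ is a smooth function of $x_1,\dots,x_n$ by [Sch75]. Hence $W_f^\bullet$ is stable under $\mathrm d$, and it is clearly stable under $\iota_E$. Denote by $\mathcal K$ the total complex of the Čech double complex of $W^\bullet$ for the cover $\{f_i\neq0\}$.

**Proposition 2.1 (De Rham theorem).**

i.) *The Čech cohomology of $W^0$ is $\mathscr G$ in degree zero and vanishes in degree one.*

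ii.) *Restriction to the smooth Čech–de Rham complex of $V_0^{\rm reg}$ near the vertex induces isomorphisms $H^i(\mathcal K)\simeq H^i(V_0^{\rm reg})$ for $i\le2$.*

*Proof.* By flatness the Čech cohomology of $W^0$ is $\mathscr G\otimes_AH^\bullet(U,\mathcal O)$. So i.) follows from Lemma 1.2.

For ii.) let $\mathcal K_{\rm alg}\subseteq\mathcal K$ be the algebraic Čech–de Rham complex, and let $\mathcal K_0\subseteq\mathcal K_{\rm alg}$ be its part of weight zero under $E$. We claim that the Lie derivative $\mathscr L_E$ is bijective on $\mathcal K/\mathcal K_0$.

The module $\Omega^p(A_f)$ is a graded direct summand of a graded free $A_f$-module. So it suffices to show that $E-m$ is bijective on $\mathscr G_f/(A_f)_m$ for all $m$. This quotient is the direct limit over $j$ of the spaces
$$f^{-j}\big(\mathscr G/A_{m+j\deg f}\big),$$
on which $E-m$ acts as $E-(m+j\deg f)$. Proposition 1.5 proves the claim.

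On the other hand, $\iota_E$ preserves $\mathcal K_0$, so $\mathscr L_E$ is null-homotopic on the quotient by Cartan's formula. Hence $\mathcal K/\mathcal K_0$ is acyclic. For the same reason $\mathcal K_{\rm alg}/\mathcal K_0$ is acyclic.

Grothendieck's algebraic de Rham theorem now gives $H^\bullet(\mathcal K)=H^\bullet(\mathcal K_{\rm alg})=H^\bullet(U)$. Under this identification our map is the pullback to $V_0^{\rm reg}$, and Proposition 1.4 applies. ∎

### 2.2 Infinitesimal Deformations

Write $\mathcal A=C^\infty(M_0)$, and let $\epsilon^2=0$.

**Definition 2.2 (Poisson deformation).** An *infinitesimal Poisson deformation* is a pair $(\phi,\psi)$ of continuous bilinear maps $\mathcal A\times\mathcal A\to\mathcal A$ such that
$$fg+\epsilon\phi(f,g)\qquad\text{and}\qquad\{f,g\}+\epsilon\psi(f,g)$$
make $\mathcal B=\mathcal A\oplus\epsilon\mathcal A$ a commutative Poisson algebra over $\mathbb C[\epsilon]$. It is *trivial* if $\mathrm{id}+\epsilon T\colon\mathcal A\to\mathcal B$ is a Poisson homomorphism for some continuous linear map $T$.

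No locality is assumed, but we can localize algebraically. For open $O\subseteq M_0$, invert the elements of $\mathcal B$ whose image in $\mathcal A$ has no zero in $O$, and then sheafify. The bracket extends to localizations. Since localization is exact, we obtain a sheaf of Poisson algebras $\mathscr B$ with an exact sequence
$$0\to\epsilon\,\mathscr C^\infty\to\mathscr B\to\mathscr C^\infty\to0 .$$
By the five lemma its global sections are $\mathcal B$.

A *splitting* over $O$ is a homomorphism of sheaves of algebras $\mathscr C^\infty|_O\to\mathscr B|_O$ lifting the identity. Two splittings differ by $\epsilon$ times a derivation.

**Lemma 2.3 (Extension to smooth functions).** *Let $p\in M_0$, with local model $V_0$. Every algebra homomorphism $s\colon A\to\mathscr B_p$ lifting $A\to\mathscr G$ extends to a splitting near $p$. If $s$ is Poisson, so is the extension.*

*Proof.* Represent the germs $x_j$ by real functions in $\mathcal A$, and represent the germs $s(x_j)$ by lifts $\tilde x_j\in\mathcal B$ of these functions.

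Pull $\phi$ back along $F\mapsto F(x_1,\dots,x_n)$. This gives a continuous symmetric Hochschild 2-cocycle of $C^\infty(\mathbb R^n)$ with values in the Fréchet module $\mathcal A$. Such a cocycle is a coboundary, as one sees from the topological Koszul resolution [Con85, Pfl98]. Hence $F\mapsto F(x)$ lifts to a homomorphism
$$\Theta\colon C^\infty(\mathbb R^n)\to\mathcal B .$$
Adding a derivation $F\mapsto\epsilon\sum_jt_j\,\partial_jF(x)$ with suitable $t_j\in\mathcal A$, we arrange that $\Theta$ sends the $j$-th coordinate to $\tilde x_j$.

Let $R_1,\dots,R_l$ generate the polynomial relations among the $x_j$ in $A$. All $\Theta(R_k)$ vanish on some ball $O$ around $p$ in the local model. We want to define the splitting over $O$ by $F(x)\mapsto\Theta(F)$.

To see that it is well defined, suppose that $F(x)$ vanishes on an open set $O'\subseteq O$. Then $\Theta(F)|_{O'}=\epsilon g$ for a smooth function $g$. Let $q\in O'$ be regular. Near $x(q)$ the image of $O'$ is the submanifold $U(\mathbb R)$, whose smooth vanishing ideal is generated by the $R_k$. So for a bump function $\chi$ equal to $1$ near $x(q)$ we can write
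$$\chi F=\sum_kF_kR_k .$$
Since $\Theta(\chi)$ is invertible near $q$, we get $g(q)=0$. By density $g=0$.

If $s$ is Poisson, shrink $O$ so that the splitting preserves the finitely many brackets $\{x_j,x_k\}$. Its failure to preserve brackets is a biderivation with values in $\epsilon\,\mathscr C^\infty$ which vanishes on the $x_j$. It therefore vanishes on $O^{\rm reg}$, and by density on $O$. ∎

At a regular point $A$ is a polynomial ring, so a lift $s$ exists. A partition of unity then gives a splitting over all of $M_0^{\rm reg}$. It identifies $\mathscr B$ there with $\mathscr C^\infty[\epsilon]$, equipped with the bracket of $\omega_0+\epsilon\beta_0$ for a closed two-form $\beta_0$. Changing the splitting by a vector field changes $\beta_0$ by an exact form, and every exact form arises in this way.

**Definition 2.4 (Class of a deformation).** We set $[\phi,\psi]=[\beta_0]\in H^2(M_0^{\rm reg})$.

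The class vanishes if and only if there is a Poisson splitting over $M_0^{\rm reg}$. It is additive in $(\phi,\psi)$, since sums of cocycles correspond to Baer sums of extensions, and these commute with localization.

### 2.3 The Extension Theorem

**Lemma 2.5 (Extension of Hamiltonians).** *Let $O\subseteq M_0$ be open and $h\in C^\infty(O^{\rm reg})$. If $\{h,\cdot\}$ is the restriction of a derivation of $\mathscr C^\infty|_O$, then $h$ extends smoothly to $O$.*

*Proof.* Extensions are unique, so we may work at the vertex of a local model. There $\{h,a\}\in\mathscr G$ for all $a\in A$. Hamiltonian vector fields generate the derivations of $A_{f_i}$, and hence $\mathrm dh\in W^1_{f_i}$ for all $i$.

These forms constitute a 1-cocycle of $\mathcal K$. By Propositions 2.1 and 1.4 we have $H^1(\mathcal K)=0$. So $\mathrm dh=\mathrm dg$ for a Čech 0-cocycle $g$ of $W^0$, that is, for some $g\in\mathscr G$. The regular part of a ball is connected, and thus $h-g$ is constant. ∎

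**Theorem 2.6 (Extension).** *An infinitesimal Poisson deformation with $[\phi,\psi]=0$ is trivial.*

*Proof.* Fix a Poisson splitting $s_{\rm reg}$ over $M_0^{\rm reg}$.

*Step 1: Poisson splittings exist locally.* Let $p\in M_0$. Since $A_{f_i}$ is a smooth algebra, the map $A_{f_i}\to\mathscr G_{f_i}$ lifts to a homomorphism
$$s_i\colon A_{f_i}\to(\mathscr B_p)_{f_i},$$
where on the right we invert any lift of $f_i$. Write
$$s_i-s_j=\epsilon Y_{ij},\qquad \{s_ia,s_ib\}-s_i\{a,b\}=\epsilon\,b_i(a,b).$$

The $Y_{ij}$ are derivations and form a Čech cocycle. The $b_i$ are antisymmetric biderivations. Let $\mathrm d_\pi$ be the Poisson differential, so that
$$(\mathrm d_\pi Y)(a,b)=\{Ya,b\}+\{a,Yb\}-Y\{a,b\}.$$
The definitions give $b_i-b_j=\mathrm d_\pi Y_{ij}$, and the Jacobi identity gives $\mathrm d_\pi b_i=0$. The symplectic form of $U$ identifies multiderivations with forms and, up to sign, $\mathrm d_\pi$ with $\mathrm d$. So $(Y,b)$ is a 2-cocycle of $\mathcal K$ with no component in $W^0$.

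On the real sets $\{f_i\neq0\}$ write $s_i-s_{\rm reg}=\epsilon Y_i$. The $Y_i$ are smooth vector fields satisfying $Y_{ij}=Y_i-Y_j$ and $b_i=\mathrm d_\pi Y_i$. Thus our cocycle is exact in the smooth Čech–de Rham complex. By Proposition 2.1 ii.) it is exact in $\mathcal K$.

The $W^0$-component of a primitive is a Čech 1-cocycle. By Proposition 2.1 i.) we can remove it by subtracting a coboundary. We obtain derivations $Y_i'\colon A_{f_i}\to\mathscr G_{f_i}$ with
$$Y_{ij}=Y'_i-Y'_j,\qquad b_i=\mathrm d_\pi Y'_i .$$

The maps $s_i-\epsilon Y_i'$ are Poisson and agree on overlaps. By Proposition 2.1 i.) and the five lemma, the Čech 0-cocycles of the $(\mathscr B_p)_{f_i}$ are exactly the elements of $\mathscr B_p$. We therefore get a Poisson homomorphism $A\to\mathscr B_p$, and Lemma 2.3 yields a Poisson splitting near $p$.

*Step 2: Gluing.* Cover $M_0$ by balls $O_\alpha$ in local models, each with a Poisson splitting $s_\alpha$. On $O_\alpha^{\rm reg}$ the difference $s_\alpha-s_{\rm reg}$ is $\epsilon$ times a symplectic vector field. Since $H^1(O_\alpha^{\rm reg})=0$, it equals $\epsilon\{h_\alpha,\cdot\}$ for some $h_\alpha\in C^\infty(O_\alpha^{\rm reg})$.

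On overlaps, $\epsilon\{h_\alpha-h_\beta,\cdot\}$ is the restriction of $s_\alpha-s_\beta$. By Lemma 2.5 the function $h_\alpha-h_\beta$ extends smoothly to $O_\alpha\cap O_\beta$. With a subordinate partition of unity define
$$g_\alpha=\sum_\beta\chi_\beta\,(h_\alpha-h_\beta)\in\mathscr C^\infty(O_\alpha).$$
Then $g_\alpha-g_\beta=h_\alpha-h_\beta$. So the Poisson splittings $s_\alpha-\epsilon\{g_\alpha,\cdot\}$ agree on overlaps. On global sections they give a Poisson homomorphism $\mathrm{id}+\epsilon T\colon\mathcal A\to\mathcal B$.

*Step 3: Continuity.* We have
$$T(fg)=fTg+gTf+\phi(f,g).$$
Let $q$ be a regular point. By Hadamard's lemma and a cut-off, every $f\in\mathcal A$ can be written as
$$f=f(q)+\sum_ju_j\,g_j(f),$$
with finitely many fixed $u_j\in\mathcal A$ vanishing at $q$ and continuous linear maps $g_j\colon\mathcal A\to\mathcal A$. Then
$$(Tf)(q)=f(q)(T1)(q)+\sum_j\big(g_j(f)\,Tu_j+\phi(u_j,g_j(f))\big)(q)$$
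is continuous in $f$. Regular points are dense, so $T$ has closed graph and is continuous. ∎

## 3 Star Products

### 3.1 Comparing Star Products

**Definition 3.1 (Continuous star product).** A *star product* on $M_0$ is an associative $\mathbb C[[\nu]]$-bilinear product $\star=\sum_r\nu^rC_r$ on $\mathcal A[[\nu]]$, with continuous $C_r$, such that
$$C_0(f,g)=fg,\qquad C_1(f,g)-C_1(g,f)=\{f,g\}.$$
An *equivalence* is an algebra isomorphism $\mathrm{id}+\sum_{r\ge1}\nu^rT_r$ with continuous $T_r$.

Put $\{f,g\}_\star=\nu^{-1}[f,g]_\star$. Two star products *agree to order $k$* if both their products and their brackets are congruent modulo $\nu^k$. Any two agree to order one.

**Lemma 3.2.** *Suppose that $\star$ and $\star'$ agree to order $k\ge1$. Let $\phi$ and $\psi$ be the coefficients of $\nu^k$ in $\star'-\star$ and in $\{\cdot,\cdot\}_{\star'}-\{\cdot,\cdot\}_\star$.*

i.) *The pair $(\phi,\psi)$ is an infinitesimal Poisson deformation.*

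ii.) *If $[\phi,\psi]=0$, then an equivalence $\mathrm{id}+\nu^kT$ transforms $\star'$ into a star product agreeing with $\star$ to order $k+1$.*

*Proof.* The commutators agree modulo $\nu^{k+1}$, so $\phi$ is symmetric. Both structures satisfy associativity, the Leibniz rule and the Jacobi identity. Subtracting these identities and taking the coefficient of $\nu^k$ gives their linearizations at the classical structure. This is i.).

For ii.), Theorem 2.6 provides a continuous $T$ with
$$T(fg)=fTg+gTf+\phi(f,g),\qquad T\{f,g\}=\{Tf,g\}+\{f,Tg\}+\psi(f,g).$$
These equations say that $\mathrm{id}+\nu^kT$ intertwines products and brackets modulo $\nu^{k+1}$. ∎

We call $[\phi,\psi]$ the *difference class* of $\star'$ and $\star$ at order $k$.

Star products on $M_0$ need not be local, so restriction requires a definition. A differential star product $\star_1$ on $M_0^{\rm reg}$ is a *restriction* of $\star$ if there is a $\mathbb C[[\nu]]$-algebra homomorphism
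$$r_1\colon(\mathcal A[[\nu]],\star)\to(C^\infty(M_0^{\rm reg})[[\nu]],\star_1)$$
which is the usual restriction modulo $\nu$. Equivalent star products have the same restrictions.

**Lemma 3.3.** *Any two restrictions of $\star$ are equivalent as differential star products.*

*Proof.* Let $(\star_1,r_1)$ and $(\star_2,r_2)$ be restrictions with $r_2\equiv r_1+\nu^kT$ modulo $\nu^{k+1}$, where $k\ge1$.

Every germ on $M_0^{\rm reg}$ comes from $\mathcal A$. Comparing $r_1(f\star g)$ with $r_2(f\star g)$ therefore shows that $\star_2\equiv\star_1+\nu^kB$ modulo $\nu^{k+1}$, where
$$B(f,g)=T(fg)-fTg-gTf .$$
So $B$ is a symmetric bidifferential Hochschild cocycle. By the Hochschild–Kostant–Rosenberg theorem it satisfies the same formula with a differential operator $S$ in place of $T$.

Now $T-S$ is a derivation $\mathcal A\to C^\infty(M_0^{\rm reg})$, that is, a vector field. Hence $T$ is differential. Transforming $(\star_2,r_2)$ by $\mathrm{id}-\nu^kT$ raises $k$ by one, and the product of these transformations converges $\nu$-adically. ∎

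### 3.2 Reduction

An *equivariant star product* on $M$ is an invariant differential star product together with an equivariant series $\mathbf J=J+O(\nu)$ satisfying $[\mathbf J(\xi),f]_\star=\nu\{J(\xi),f\}$. Let
$$\kappa\colon H^2_K(M)\to H^2(M_0^{\rm reg})$$
be the Kirwan map, given by restriction to the free part of $Z$. We use three known results.

**(a) Fedosov's construction** [BCG97, MN04, RW16]. Fix an invariant symplectic connection. Every series
$$\Xi=\sum_{k\ge1}\nu^k(\beta_k-\mu_k)$$
of closed equivariant two-forms gives an equivariant star product $\star_\Xi$. Its quantum momentum map is $\mathbf J=J+\sum_k\nu^k\mu_k$, and its equivariant characteristic class is $\nu^{-1}[\omega-J+\Xi]$.

Adding $\nu^k(\beta-\mu)+O(\nu^{k+1})$ to $\Xi$ does not change the product modulo $\nu^{k+1}$. It changes the bracket by $\nu^k\pi_\beta+O(\nu^{k+1})$, where $\{\cdot,\cdot\}+\epsilon\pi_\beta$ is the Poisson bracket of $\omega+\epsilon\beta$.

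**(b) Singular reduction** [BHP07, HS13]. Since all slices are 1-large, the Koszul complex of the components $J_a$ resolves $C^\infty(Z)$. Write $\mathrm{res}$ for restriction to $Z$. There are continuous equivariant linear maps $\mathrm{prol}\colon C^\infty(Z)\to C^\infty(M)$ and $h=(h_a)\colon C^\infty(M)\to C^\infty(M)\otimes\mathfrak k$ with
$$f=\mathrm{prol}(\mathrm{res}\,f)+\sum_ah_a(f)J_a,\qquad h\circ\mathrm{prol}=0 .$$
For an equivariant star product put
$$S=\Big(\mathrm{id}+\sum_a\big(h_a(\cdot)\star\mathbf J_a-h_a(\cdot)J_a\big)\Big)^{-1}.$$
The kernel of $\mathrm{res}\circ S$ is the left ideal $\mathcal J$ generated by the $\mathbf J_a$. The formula
$$f\star^{\rm red}g=\mathrm{res}\,S(\mathrm{prol}f\star\mathrm{prol}\,g)\tag{2}$$
defines a continuous star product on $M_0$, which is isomorphic to $C^\infty(M)^K[[\nu]]/\mathcal J^K$.

The operator $S$ is equivariant and maps $\mathcal J$ onto $\mathcal I_Z[[\nu]]$. Transporting $\star$ by $S$ therefore gives a continuous deformation of the constraint algebra (1) whose reduction is $\star^{\rm red}$.

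**(c) Regular reduction** [BHW00, Rei17]. Let $M^\circ\subseteq M$ be the open set where $K$ acts freely. The same quotient, formed on $M^\circ$, is a differential star product on $M_0^{\rm reg}$. Its characteristic class is the image under $\kappa$ of the equivariant class of $(\star,\mathbf J)$.

Restricting functions from $M$ to $M^\circ$ shows that the star product in (c) is a restriction of $\star^{\rm red}$. We also need the first variation of (2).

**Proposition 3.4 (Variation of the reduced product).** *If $\Xi'\equiv\Xi+\nu^k(\beta-\mu)$ modulo $\nu^{k+1}$, then $\star_{\Xi'}^{\rm red}$ and $\star_\Xi^{\rm red}$ agree to order $k$, with difference class $\kappa[\beta-\mu]$.*

*Proof.* Put $D=\mathrm{res}\circ\sum_a\mu_ah_a$. By (a), the operator $\mathrm{res}\circ S$ changes by $-\nu^kD$ modulo $\nu^{k+1}$. Abbreviate $\hat f=\mathrm{prol}f$. Then (2) gives agreement to order $k$, with
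$$\phi(f,g)=-D(\hat f\hat g),\qquad\psi(f,g)=\mathrm{res}\,\pi_\beta(\hat f,\hat g)-D\{\hat f,\hat g\}.$$

By exactness of the Koszul complex, the kernel of $\mathrm{res}-\epsilon D$ on $C^\infty(M)[\epsilon]$ is the ideal generated by $J+\epsilon\mu$. Hence the deformation $(\phi,\psi)$ is the classical reduction of
$$(M,\ \omega+\epsilon\beta,\ J+\epsilon\mu).$$
Its sheaf over $M_0^{\rm reg}$ is obtained by performing this reduction on $M^\circ$.

Choose a principal connection $\theta$ on $M^\circ$ and put $\gamma=\langle\mu,\theta\rangle$. The form $\beta+\mathrm d\gamma$ is basic and equivariantly cohomologous to $\beta-\mu$. It therefore induces a form $\beta_0$ on $M_0^{\rm reg}$ which represents $\kappa[\beta-\mu]$.

The invariant vector field $Y$ defined by $\iota_Y\omega=\gamma$ satisfies $\mathscr L_Y\omega=\mathrm d\gamma$ and $\mathscr L_YJ=-\mu$. Thus $\mathrm{id}+\epsilon\mathscr L_Y$ carries our data to
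$$\big(\omega+\epsilon(\beta+\mathrm d\gamma),\ J\big),$$
whose reduction is $\omega_0+\epsilon\beta_0$. ∎

### 3.3 Classification

We can now prove the first Main Theorem. By Proposition 1.4, its surjectivity assumption says that $\kappa$ is onto. Choose a vector space $H$ of closed equivariant two-forms which $\kappa$ maps isomorphically onto $H^2(M_0^{\rm reg})$.

**Theorem 3.5 (Normal form).** *Every star product on $M_0$ is equivalent to $\star_\Xi^{\rm red}$ for exactly one $\Xi\in\nu H[[\nu]]$.*

*Proof.* Let $\star$ be given. Suppose we have found $\Xi_{k-1}$, a polynomial in $\nu$ of degree less than $k$, and a star product $\star_k$ equivalent to $\star$ which agrees with $\star^{\rm red}_{\Xi_{k-1}}$ to order $k$. For $k=1$ take $\Xi_0=0$ and $\star_1=\star$.

Choose $\eta\in H$ such that $\kappa[\eta]$ is the difference class of $\star_k$ and $\star^{\rm red}_{\Xi_{k-1}}$. Put
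$$\Xi_k=\Xi_{k-1}+\nu^k\eta .$$
By Proposition 3.4 and additivity, $\star_k$ and $\star_{\Xi_k}^{\rm red}$ agree to order $k$ with difference class zero. By Lemma 3.2, an equivalence $\mathrm{id}+\nu^kT_k$ turns $\star_k$ into a star product $\star_{k+1}$ which agrees with $\star_{\Xi_k}^{\rm red}$ to order $k+1$.

The $\Xi_k$ converge $\nu$-adically to a series $\Xi$. The products of the equivalences converge as well, and each coefficient of the limit is continuous. By Proposition 3.4 the limit transforms $\star$ into $\star_\Xi^{\rm red}$.

For uniqueness, (c) shows that $\star_\Xi^{\rm red}$ has a restriction with characteristic class
$$\nu^{-1}\big([\omega_0]+\kappa[\Xi]\big).\tag{3}$$
By Lemma 3.3 this class depends only on the equivalence class of $\star_\Xi^{\rm red}$. It determines $\Xi$ by the choice of $H$. ∎

**Corollary 3.6.** *The classification stated in the introduction holds.*

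*Proof.* By Theorem 3.5 every star product on $M_0$ has a restriction, which is unique up to equivalence by Lemma 3.3. The classes (3) run exactly once through $\frac{[\omega_0]}\nu+H^2(M_0^{\rm reg})[[\nu]]$. Together with the classification on the symplectic manifold $M_0^{\rm reg}$ and Proposition 1.4, this proves i.).

Part ii.) is Theorem 3.5 together with (b). Part iii.) follows from i.), (c) and the isomorphism $H^2_K(Z)\simeq H^2(M_0^{\rm reg})$. ∎

### 3.4 Examples

**Example 3.7 (Linear quotients).** Let $V$ be a unitary $K$-module which is terminal as a Hamiltonian $K$-manifold. This holds if $V$ is 3-large, since largeness passes to slices by Luna's slice theorem. Then $H^2_K(Z)=(\mathfrak k^*)^K$. So every star product on $V_0$ arises by reducing the Weyl product at a formally shifted central level.

For semisimple $K$ the star product on $V_0$ is unique up to equivalence. By Example 1.3 ii.) and iii.), this applies to $n\ge3$ particles in $\mathbb R^3$ with zero total angular momentum.

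**Example 3.8 (Flat connections).** Let $M_0$ be the moduli space of flat $\mathrm{SU}(2)$-connections on a closed oriented surface of genus $g\ge3$. It is a symplectic quotient by $\mathrm{SO}(3)$ of a finite-dimensional extended moduli space, with compact zero level [Jef94, Hue95].

Its slices with non-trivial stabilizer are those of Example 1.3:

- At central connections we have iii.) with $n=g$.
- At the other reducible connections we have ii.) with $a=b=g-1$.

By [AB83], the space $H^2(M_0^{\rm reg})\simeq H^2_K(Z)$ is one-dimensional and spanned by $[\omega_0]$. Every characteristic class is therefore of the form $[\omega_0]/\varphi(\nu)$ with $\varphi(\nu)=\nu+O(\nu^2)$. A change of parameter acts on characteristic classes by substitution [GR99]. Hence any two continuous star products on $M_0$ are equivalent after a change of parameter.

**Example 3.9 (Necessity of terminality).** Let $\mathrm U(1)$ act on $\mathbb C^2$ with weights $(1,-1)$. This module is 1-large, so (b) and (c) apply, but it is not terminal. Here $V_0\simeq\mathbb C/\{\pm1\}$.

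Choose linear functions $q_1,q_2$ of one weight and $p_1,p_2$ of the opposite weight with $\{p_i,q_j\}=\delta_{ij}$. Put $e_{ij}=q_ip_j$, so that $J$ is a multiple of $e_{11}+e_{22}$. Reduce the star product
$$f\star g=\sum_\alpha\frac{\nu^{|\alpha|}}{\alpha!}\,\partial_p^\alpha f\,\partial_q^\alpha g$$
at the level $e_{11}+e_{22}=c\nu$.

For $c=0$, evaluation at the origin is a character of the reduced algebra with values in $\mathbb C[[\nu]]$. For general $c$, any such character kills the commutators, and hence $e_{12}$, $e_{21}$ and $e_{11}-e_{22}$. The identity
$$e_{12}\star e_{21}=e_{11}\star(e_{22}+\nu)$$
then forces $c(c+2)=0$. So the levels $c=0$ and $c=1$ give inequivalent star products on $V_0$. Their restrictions are nevertheless equivalent, because $H^2(V_0^{\rm reg})=0$.

## Outlook

For terminal quotients, every quantization of the reduced space is obtained by quantizing first and reducing afterwards, and it is determined by the regular stratum. Our results do not cover quotients which are not terminal, and we leave two questions open.

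- If $X$ has strata of codimension two, additional parameters appear, as in Example 3.9. The algebraic theory [Los22] suggests a classification modulo finite Weyl groups, in which not every star product has to come from reduction.
- Since all star products on a terminal quotient come from $M$, one can ask whether the same holds for their traces and projective modules. This would be a singular version of the index theorem compatible with reduction proposed in [Dip23].
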